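# Short proofs of the Li–Yang theorems on IP-sensitivity, thick sensitivity and distality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yang proved that a minimal system is distal if and only if it is pairwise IP\*-equicontinuous. They also proved two sensitivity dichotomies, constructed two maximal factors, and determined the sensitivity of weakly mixing systems. We give short proofs of these results, including the two theorems of Ye and Yu on which they rest. We use no invariant measure and no structure theory of minimal systems, and we do not assume invertibility.

## 1. Statements and earlier work

A *system* is a compact metric space $(X,d)$ with a continuous surjection $T$. We also write $T$ for the induced map on products, subsystems and factors. *Opene* means open and nonempty. Put
$$N(x,A)=\{k\ge1:T^kx\in A\},\qquad \operatorname{sep}(x_1,\dots,x_n)=\min_{i<j}d(x_i,x_j).$$

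A subset of $\mathbb N$ is *IP* if it contains all finite sums of some infinite sequence, and *thick* if it contains arbitrarily long intervals. It is *IP\** if its complement is not IP, and *syndetic* if its complement is not thick.

The system is *$n$-tuplewise IP-sensitive* (*thickly sensitive*) if there is $\delta>0$ such that, for every opene $U$, some $\mathbf x\in U^n$ makes $\{k:\operatorname{sep}(T^k\mathbf x)>\delta\}$ an IP (thick) set. *Pairwise* means $n=2$.

A point is *pairwise IP\*-equicontinuous* (*pairwise syndetically equicontinuous*) if for each $\varepsilon>0$ it has a neighbourhood $U$ such that $\{k:d(T^ky,T^kz)<\varepsilon\}$ is IP\* (syndetic) for all $y,z\in U$. The system has this property if every point does. We add "almost" if a residual set of points does. Each kind of pairwise sensitivity clearly excludes points of the corresponding kind.

For a relation $R$, let $R[U]=\{y:(x,y)\in R\text{ for some }x\in U\}$. Let
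$$P=\{(x,y):\liminf_k d(T^kx,T^ky)=0\}$$
be the proximal relation, with closure $\overline P$. The system is *distal* if $P$ is the diagonal $\Delta$. A point $x$ of a minimal system is *distal* if $P[x]=\{x\}$.

For a factor map $\varphi$, put $R_\varphi=\{(x,y):\varphi x=\varphi y\}$. The map is *proximal* if $R_\varphi\subset P$, and *almost one-to-one* if $R_\varphi[x]=\{x\}$ for a residual set of $x$. We write $\pi:X\to X_d$ for the maximal distal factor.

The paper [LY1] does not label a single main theorem. We prove its four principal results.

**Theorem A.** *Let $X$ be minimal, and let $E$ be its set of pairwise IP\*-equicontinuous points.*

1. *$E=\{x:\overline P[x]=\{x\}\}$. In particular, $X$ is pairwise IP\*-equicontinuous if and only if it is distal.*
2. *Either $X$ is pairwise IP-sensitive and $E$ is empty, or $E$ is residual.*
3. *$E$ is residual if and only if $\pi$ is almost one-to-one, if and only if $P$ is closed and $X$ has a distal point.*

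**Theorem B.** *For minimal $X$ the following are equivalent: $X$ is not pairwise thickly sensitive; $P$ is closed; $\pi$ is proximal; $X$ is pairwise syndetically equicontinuous.*

**Theorem C.** *A minimal system $X$ has a maximal almost pairwise IP\*-equicontinuous factor and a maximal pairwise syndetically equicontinuous factor. Among the factors between $X$ and $X_d$, they are respectively the largest almost one-to-one extension and the largest proximal extension of $X_d$.*

**Theorem D.** *Let $X$ be weakly mixing with more than one point, and let $n\ge2$. Then $X$ is $n$-tuplewise IP-sensitive. It is $n$-tuplewise thickly sensitive if and only if it has at least $n$ minimal points.*

Section 7 covers the two extensions to non-minimal systems given in [LY1]. The auxiliary $n$-tuple criteria and factor-map propositions of [LY1] are neither used nor reproved.

### Earlier proofs and what is new

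The theorems are due to Li–Yang [LY1] and Ye–Yu [YY]. Our contribution is the proofs.

**Theorem A.** In [LY1], parts (2) and (3) are deduced from [YY, Theorem C]. The simplest earlier proof I know is in [LY2, §3]. It treats group actions, and so covers invertible $T$. It obtains the dichotomy by a direct Baire argument, whose idea we reuse.

To reach distality, both [LY1] and [LY2] use an invariant measure, Poincaré recurrence along IP-sets, an inductive construction of a sub-IP-set, Hindman's theorem, and Furstenberg's characterization of distal points. We replace this chain by inequality (2) below. It follows from basic facts about idempotent ultrafilters and the observation that each of them fixes a dense set.

**Theorem B.** Here [LY1] quotes [YY, Theorem D], which is proved through the structure theory of minimal systems, using towers of proximal and equicontinuous extensions. I know of no other earlier proof. We prove the hard implication in two paragraphs, by projecting one minimal subset of $\overline P$ to $X$. This is the largest simplification.

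**Theorem C.** The proofs in [LY1] use inverse limits and diagram arguments. We instead exhibit generators for the two equivalence relations. This also gives an answer to the two questions in [LY1] asking how to describe those relations.

**Theorem D.** For IP-sensitivity, one transitive point of $X^2$ handles all $n$ and all $U$, whereas [LY1] uses transitivity of $X^{2n}$. For thick sensitivity we dispense with the proximality criterion of [LY1] and the Auslander–Ellis theorem.

## 2. Standard tools

We use Baire's theorem and the following textbook facts [HS, Theorems 19.11, 2.5 and 5.12].

* The compact semigroup $\beta\mathbb N$ acts on every system by $px=p\text{-}\lim_kT^kx$, and $(p+q)x=p(qx)$. The map $p\mapsto px$ is continuous, with image $\overline{\{T^kx:k\ge1\}}$.
* Every nonempty closed subsemigroup of $\beta\mathbb N$ contains an idempotent. Let $J$ be the set of idempotents.
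* A set is IP if and only if it belongs to some $u\in J$.

From the definition, each $p$ commutes with $T$ and with factor maps, acts coordinatewise on products, and preserves closed invariant sets. Also, $(x,y)\in P$ if and only if $px=py$ for some $p$. The third fact gives:

**(IP)** If $W$ is open and $ux\in W$ for some $u\in J$, then $N(x,W)$ is IP. If $K$ is closed and $N(x,K)$ is IP, then $ux\in K$ for some $u\in J$.

The next four lemmas are classical in substance; see [A], and [KST] for non-invertible maps. We include their proofs.

**Lemma 1.** *(a) If $px=py=y$ for some $p$, then $ux=y$ for some $u\in J$.*

*(b) If $X$ is minimal, then $P=\{(x,ux):x\in X,\ u\in J\}$, and each $u\in J$ fixes a dense set of points.*

*Proof.* (a) The set $\{p:px=py=y\}$ is a nonempty closed subsemigroup.

(b) Since $u(ux)=ux$, the pair $(x,ux)$ is proximal. Conversely, if $px=py$, choose $q$ with $q(py)=y$ and apply (a) to $q+p$. Finally, $u$ fixes $ux$ and commutes with $T$, so it fixes every point of the dense orbit of $ux$. ∎

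**Lemma 2.** *If $\varphi:X\to Y$ is a factor map of minimal systems and $U$ is opene, then $\varphi U$ has nonempty interior. This applies in particular to $\varphi=T^i$.*

*Proof.* Choose a closed $K\subset U$ with nonempty interior. By minimality and compactness, $X=\bigcup_{i=0}^NT^{-i}K$ for some $N$.

If $T(X\setminus U)=X$, taking successive preimages gives $N+1$ consecutive orbit points outside $U$, which is impossible. So $TU$ contains the opene set $X\setminus T(X\setminus U)$. This proves the lemma for $T$, and hence for its powers, on any minimal system.

In general, the closed sets $T^{-i}\varphi K$, $0\le i\le N$, cover $Y$. One of them contains an opene $V$, and then $\varphi U\supset T^iV$. ∎

**Lemma 3.** *For minimal $X$, the relation $R_\pi$ is the smallest closed invariant equivalence relation containing $P$. Moreover, $P$ is closed if and only if $P=R_\pi$, that is, if and only if $\pi$ is proximal.*

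*Proof.* By Lemma 1(b), a factor map $\varphi:X\to Y$ sends $P_X$ onto $P_Y$. So $Y$ is distal exactly when $P_X\subset R_\varphi$, which is the first claim.

It remains to show that a closed $P$ is transitive. Let $(x,y),(y,z)\in P$, and choose $p$ with $px=py$. As $P$ is closed and invariant, $(py,pz)\in P$. Hence $q(px)=q(py)=q(pz)$ for some $q$, and $(x,z)\in P$. ∎

**Lemma 4.** *In any system, if $K$ is closed and $N(x,K)$ is thick, then the whole orbit of $ux$ lies in $K$ for some $u\in J$.*

*Proof.* Consider the closed subsemigroup $\{p:T^kpx\in K\text{ for all }k\ge0\}$. By thickness, any finitely many of its defining conditions hold for some $p\in\mathbb N$. So it is nonempty by compactness, and it contains an idempotent. ∎

## 3. Proof of Theorem A

For $U\subset X$ put $s(U)=\sup_{u\in J}\operatorname{diam}(uU)$. This is monotone in $U$. Applying (IP) in $X^2$ gives, for any system and with $U$ ranging over opene sets,
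$$X\text{ is pairwise IP-sensitive}\iff\inf_Us(U)>0,\qquad x\in E\iff\inf_{U\ni x}s(U)=0.\tag{1}$$

**Part 1.** Let $U$ be opene. By Lemma 1(b), $P[U]=\bigcup_{u\in J}uU$. Each $uU$ meets $U$, because $u$ has a fixed point in $U$. Therefore
$$s(U)\le\operatorname{diam}P[U]\le2s(U)+\operatorname{diam}U.\tag{2}$$
So $x\in E$ exactly when $\operatorname{diam}P[U]\to0$ as $U$ shrinks to $x$. By the definition of closure,
$$\overline P[x]=\bigcap_{U\ni x}\overline{P[U]}.\tag{3}$$
By compactness, then, $x\in E$ exactly when $\overline P[x]=\{x\}$. In particular, $E=X$ if and only if $P=\Delta$.

**Part 2.** Suppose $X$ is not pairwise IP-sensitive, so $\inf_Us(U)=0$. Let $G_\varepsilon$ be the union of all opene $U$ with $s(U)\le\varepsilon$. By (1), $E=\bigcap_mG_{1/m}$. It suffices to show that $G_\varepsilon$ meets every opene $W$.

Write $X=\bigcup_{i=0}^NT^{-i}W$. Since $uT^iU=T^iuU$ and $T^0,\dots,T^N$ are uniformly continuous, there is an opene $U$ with $s(T^iU)\le\varepsilon$ for all $i\le N$. Choose $i\le N$ with $U\cap T^{-i}W\neq\emptyset$. By Lemma 2, the set $T^i(U\cap T^{-i}W)$ has nonempty interior. This interior lies in $G_\varepsilon\cap W$.

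**Part 3.** Suppose $x\in E$. Given $(a,b)\in\overline P$, choose $p$ with $pa=x$. Then $pb\in\overline P[x]=\{x\}$, so $(a,b)\in P$. Thus $P$ is closed, and $R_\pi[x]=P[x]=\{x\}$ by Lemma 3. Conversely, $R_\pi[x]=\{x\}$ implies $x\in E$, since $\overline P\subset R_\pi$.

Hence $E=\{x:R_\pi[x]=\{x\}\}$. Also, $E\ne\emptyset$ exactly when $P$ is closed and some point is distal. Part 2 completes the proof. ∎

## 4. Proof of Theorem B

By Lemma 3, $P$ is closed if and only if $\pi$ is proximal. Pairwise syndetic equicontinuity excludes pairwise thick sensitivity. Two implications remain.

**If $P$ is not closed, then $X$ is pairwise thickly sensitive.** The orbit closure of a pair in $\overline P\setminus P$ lies in $\overline P$ and misses $\Delta$. Choose a minimal subset $M$ of it, and $\delta>0$ with $d>2\delta$ on $M$. Both projections $M\to X$ are factor maps of minimal systems.

Let $U$ be opene. The set $M[U]$ is the second projection of $M\cap(U\times X)$, so by Lemma 2 it contains an opene $V$. The open set $U\times V$ meets $M\subset\overline P$, so it contains a proximal pair $(x,y)$. As $y\in M[U]$, there is $z\in U$ with $(z,y)\in M$. Now $d(T^kz,T^ky)>2\delta$ for every $k$. By proximality and uniform continuity, $d(T^kx,T^ky)<\delta$ on a thick set of $k$. On that set $d(T^kx,T^kz)>\delta$, and both $x$ and $z$ lie in $U$.

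**If $\pi$ is proximal, then $X$ is pairwise syndetically equicontinuous.** Suppose this fails at $x$. Then there are $\varepsilon>0$ and $(y_m,z_m)\to(x,x)$ such that each set $\{k:d(T^ky_m,T^kz_m)\ge\varepsilon\}$ is thick. Lemma 4 gives $u_m\in J$ such that $(u_my_m,u_mz_m)$ lies in the compact set
$$D=\{(a,b):d(T^ka,T^kb)\ge\varepsilon\text{ for all }k\ge0\}.$$
Let $(a,b)\in D$ be a subsequential limit of these pairs. By Lemmas 1 and 3, $\pi(uy)=\pi y$ for all $y\in X$ and $u\in J$. Hence $\pi a=\pi x=\pi b$. But $(a,b)\notin P$, a contradiction. ∎

## 5. Proof of Theorem C

Let $X_0$ be the set of $x$ such that $\overline P[V]$ is a neighbourhood of $x$ whenever $V$ is open and meets $\overline P[x]$. These are the points where $x\mapsto\overline P[x]$ is lower semicontinuous.

The set $X_0$ is residual, by the usual argument of Fort [Fo]. Indeed, let $B$ range over the closures of the members of a countable base. Each $\overline P[B]$ is closed, so its boundary is nowhere dense. Suppose $x$ avoids all these boundaries and an open $V$ meets $\overline P[x]$. Choose $B\subset V$ meeting $\overline P[x]$. Then $x\in\overline P[B]$ by symmetry, so $x$ is interior to $\overline P[B]\subset\overline P[V]$.

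Define
$$\Gamma_{\rm IP}=\overline P\cap(X_0\times X),\qquad \Gamma_{\rm syn}=\text{the union of the minimal subsets of }\overline P.$$

**Proposition 5.** *Let $\varphi:X\to Y$ be a factor map, with $X$ minimal.*

*(a) $Y$ is almost pairwise IP\*-equicontinuous if and only if $\Gamma_{\rm IP}\subset R_\varphi$.*

*(b) $Y$ is pairwise syndetically equicontinuous if and only if $\Gamma_{\rm syn}\subset R_\varphi$.*

*Proof.* By Lemma 1(b) and compactness, $\varphi\times\varphi$ maps $\overline P=\overline{P_X}$ onto $\overline{P_Y}$.

(a) Suppose $\Gamma_{\rm IP}\subset R_\varphi$, and fix $x\in X_0$. Then $\varphi(\overline P[x])=\{\varphi x\}$. By (3) and compactness, $\operatorname{diam}\varphi(P[U])\to0$ as $U$ shrinks to $x$. Since $u\varphi U=\varphi uU\subset\varphi(P[U])$ for $u\in J$, we get $s(\varphi U)\to0$. By Lemma 2 and (1), $Y$ is not pairwise IP-sensitive. Now apply Theorem A(2).

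Conversely, suppose $E_Y$ is residual. Then $\varphi^{-1}E_Y$ is dense by Lemma 2. Let $U\times V$ be an open neighbourhood of $(x,y)\in\Gamma_{\rm IP}$. The neighbourhood $U\cap\overline P[V]$ of $x$ contains some $x'\in\varphi^{-1}E_Y$. Choose $y'\in V$ with $(x',y')\in\overline P$. Theorem A(1), applied in $Y$, gives $\varphi x'=\varphi y'$. So the closed set $R_\varphi$ meets every neighbourhood of $(x,y)$, and therefore contains $(x,y)$.

(b) A pair in $Y^2$ is proximal exactly when its orbit closure contains the minimal set $\Delta_Y$. So $P_Y$ is closed exactly when $\Delta_Y$ is the only minimal subset of $\overline{P_Y}$. The minimal subsets of $\overline{P_Y}$ are precisely the images of those of $\overline{P_X}$. Thus $P_Y$ is closed if and only if $\Gamma_{\rm syn}\subset R_\varphi$. Now apply Theorem B. ∎

For either set $\Gamma$, let $R$ be the smallest closed invariant equivalence relation containing it. By Proposition 5, $X/R$ has the corresponding property, and every factor with that property is a factor of $X/R$.

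Since $\Gamma\subset\overline P\subset R_\pi$, the system $X/R$ lies between $X$ and $X_d$. Every factor $Y$ between $X$ and $X_d$ has $X_d$ as its maximal distal factor. By Theorems A and B, such a $Y$ has the property exactly when $Y\to X_d$ is almost one-to-one, respectively proximal. This proves Theorem C. ∎

## 6. Proof of Theorem D

A point is *transitive* if its $\omega$-limit set is the whole space. Weak mixing means that $X^2$ has a transitive point $(x,y)$. The space $X$ is infinite, since a finite transitive system is a cycle, and the square of a nontrivial cycle is not transitive.

**IP-sensitivity.** Some $p$ sends $(x,y)$ to $(y,y)$, so Lemma 1(a) gives $u\in J$ with $ux=y$. The graph of $u$ contains every pair $(T^kx,T^ky)$, so it is dense in $X^2$. Thus $uU$ is dense in $X$ for every opene $U$.

Choose $\delta>0$ such that the open set $\{\operatorname{sep}>\delta\}\subset X^n$ is nonempty. For every opene $U$, it contains $u\mathbf x$ for some $\mathbf x\in U^n$. Now apply (IP).

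**Thick sensitivity.** Suppose $X$ is $n$-tuplewise thickly sensitive with constant $\delta$. By Lemma 4, $\{\operatorname{sep}\ge\delta\}\subset X^n$ contains an orbit closure, and hence a minimal point. Its coordinates are $n$ distinct minimal points of $X$.

Conversely, suppose $X$ has at least $n$ minimal points. If $X$ has an infinite minimal subset $Z$, then $Z$ has no periodic points, and we put $M=\{(z,Tz,\dots,T^{n-1}z):z\in Z\}$. Otherwise $X$ has $n$ distinct periodic points, and we let $M$ be the finite orbit of the tuple they form. In both cases $M$ is compact and invariant, and $\operatorname{sep}>0$ on $M$. Choose $\delta>0$ with $\operatorname{sep}>\delta$ on $M$.

By Furstenberg's theorem [Fu, Proposition II.3], every finite power of a weakly mixing system is transitive. So for each opene $U$ there is a transitive point $\mathbf x\in U^n$ of $X^n$. For every $L$, its orbit enters the open set
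$$\{\mathbf w:\operatorname{sep}(T^k\mathbf w)>\delta\text{ for }0\le k\le L\}\supset M.$$
Hence $\{k:\operatorname{sep}(T^k\mathbf x)>\delta\}$ is thick. ∎

## 7. The two non-minimal extensions

Nothing above depends on this section. A system is *IP\*-central* if $\{k:W\cap T^{-k}W\ne\emptyset\}$ is IP\* for every opene $W$.

**Proposition 6** [LY1]. *An IP\*-central system is pairwise IP\*-equicontinuous if and only if it is distal.*

*Proof.* A system is distal exactly when every $u\in J$ acts as the identity. Indeed, $(x,ux)$ is always proximal, and for a proximal pair the closed subsemigroup $\{p:px=py\}$ contains an idempotent. In a distal system, therefore, $s(U)=\operatorname{diam}U$, and $E=X$ by (1).

Conversely, let $x\in E$, $u\in J$ and $y=ux$. We show that $y=x$. Let $O_m$ be the open set of $z$ for which $d(T^kx,y)$, $d(T^ky,y)$ and $d(T^kz,z)$ are all less than $1/m$ for some $k\ge1$. By (IP), the first two inequalities hold together on an IP-set. By IP\*-centrality, $O_m$ therefore meets every opene $W$ of diameter less than $1/m$, and so is dense.

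Given an open $U\ni x$, choose $z\in U\cap\bigcap_mO_m$. Some $p$ sends $(x,y,z)$ to $(y,y,z)$. Lemma 1(a), applied in $X^2$, gives $v\in J$ with $v(x,z)=(y,z)$. Hence $d(x,y)\le\operatorname{diam}U+s(U)$. Shrinking $U$ gives $y=x$. ∎

**Proposition 7** [LY1]. *A transitive system is either pairwise thickly sensitive or almost pairwise syndetically equicontinuous.*

*Proof.* This is the standard argument, also used in [LY1]. Let $H_\varepsilon$ be the union of the opene $U$ such that $\{k:d(T^ky,T^kz)\le\varepsilon\}$ is syndetic for all $y,z\in U$. If $X$ is not pairwise thickly sensitive, each $H_\varepsilon$ is opene. Translation invariance of syndeticity gives $T^{-1}H_\varepsilon\subset H_\varepsilon$, so $H_\varepsilon$ contains every transitive point and is dense. The residual set $\bigcap_mH_{1/m}$ consists of pairwise syndetically equicontinuous points. ∎

## References

[A] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

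[Fo] M. K. Fort, Jr., Points of continuity of semi-continuous functions, *Publ. Math. Debrecen* 2 (1951), 100–102.

[Fu] H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, *Math. Systems Theory* 1 (1967), 1–49.

[HS] N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.

[KST] S. Kolyada, Ľ. Snoha and S. Trofimchuk, Noninvertible minimal maps, *Fund. Math.* 168 (2001), 141–163.

[LY1] J. Li and Y. Yang, On $n$-tuplewise IP-sensitivity and thick sensitivity, arXiv:2108.01271.

[LY2] J. Li and Y. Yang, Characterizations of distality via weak equicontinuity, arXiv:2308.16519.

[YY] X. Ye and T. Yu, Sensitivity, proximal extension and higher order almost automorphy, *Trans. Amer. Math. Soc.* 370 (2018), 3639–3662; arXiv:1605.01119.
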